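\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbf{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Relations on tensor powers of the Carlitz module]{A short proof of the Chen--Harada bound for relations on tensor powers of the Carlitz module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11J93}
\keywords{Tensor powers of the Carlitz module, linear relations, Riemann--Roch spaces}

\begin{document}

\begin{abstract}
Chen and Harada proved that the linear relations among $\ell$ algebraic points on the $n$-th tensor power of the Carlitz module have a basis whose members have degree at most $n(\dim\cL(D)+\ell)$, for an explicit divisor $D$. We give a short proof, which consists of one valuation estimate and a comparison of leading monomials. It shows that even the sum of the degrees is at most $n\dim\cL(D)$.
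\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the main result}
The multiplicative relations among finitely many non-zero elements of a number field form a free abelian group. Masser \cite{Mas88} used the geometry of numbers to show that this group has generators of explicitly bounded size, so that it can be found by a finite search. This note concerns the corresponding statement over function fields, where the Carlitz module and its tensor powers take the place of $\mathbb{G}_m$.

Let $L$ be a finite extension of $k:=\Fq(\theta)$, let $t$ be another variable, and let $n\geq1$. The $L$-valued points of the $n$-th tensor power of the Carlitz module form an $\Fq[t]$-module $\bC^{\otimes n}(L)$. Its underlying $\Fq$-vector space is $L^n$, and the action $a\mapsto[a]_n$ is determined by
\begin{equation}\label{Eq:Action}
[t]_n(x_1,\dots,x_n):=(\theta x_1+x_2,\ \dots,\ \theta x_{n-1}+x_n,\ \theta x_n+x_1^q).
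\end{equation}
The relation module of points $P_1,\dots,P_\ell\in\bC^{\otimes n}(L)$ is
\[
G:=\{(a_1,\dots,a_\ell)\in\Fq[t]^\ell\mid [a_1]_nP_1+\cdots+[a_\ell]_nP_\ell=0\}.
\]
We measure a vector in $\Fq[t]^\ell$ by the largest degree of its entries, written $\deg_t$.

Chen and Harada \cite[Thm.~1.1]{CH25} showed that, for an explicitly constructed divisor $D$ of $L$, the module $G$ has a basis whose members have degree at most $n(\dim_{\Fq}\cL(D)+\ell)$. Here $\cL(D)$ is the Riemann--Roch space of $D$. We prove their theorem in a sharper form. For $x\in L^n$ and $j\geq0$, let $z_j(x)$ be the first coordinate of $[t^j]_nx$; a closed formula is given in \eqref{Eq:Coordinates}. For a place $w$ of $L$, put
\[
e_w:=\max\{0,-\ord_w(\theta)\},\qquad
\delta_w:=\begin{cases} ne_w/(q-1)&\text{if $q-1$ divides $ne_w$},\\ 0&\text{otherwise}.\end{cases}
\]

\begin{thm}\label{Thm:Main}
Let $P_1,\dots,P_\ell\in\bC^{\otimes n}(L)$, and define the divisor $D=\sum_wD_w\cdot w$ by
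\[
D_w:=\max_{1\leq i\leq\ell,\ 0\leq j<n}\bigl\{\delta_w,\ -\ord_w(z_j(P_i))\bigr\}.
\]
Then $G$ has an $\Fq[t]$-basis $\mathbf{m}_1,\dots,\mathbf{m}_\nu$, where $\nu=\rank_{\Fq[t]}G$, such that
\[
\deg_t(\mathbf{m}_1)+\cdots+\deg_t(\mathbf{m}_\nu)\leq n\dim_{\Fq}\cL(D).
\]
In particular, $\deg_t(\mathbf{m}_i)\leq n(\dim_{\Fq}\cL(D)+\ell)$ for every $i$.
\end{thm}

Nothing is lost through the choice of $D$. It is at most the divisor used in the proof of Chen and Harada whenever their valuation estimate applies. In the remaining cases their divisor has to be enlarged at some ramified places above $\infty$, and $D$ is at most the enlarged divisor. We verify this in Section~3.2, where we also show that their bound can fail without the enlargement.

\subsection{Earlier work and strategy}
The first analogue of Masser's theorem for $t$-modules is due to Denis \cite[Appendix~2]{Den92}, whose bound involves canonical heights. Bounds in terms of Riemann--Roch spaces were obtained by Chen \cite{Che23} for Drinfeld modules and then in \cite{CH25} for $\bC^{\otimes n}$. These two papers use dual $t$-motives to turn a relation into a Frobenius difference equation. They descend its solutions to $L[t]$, bound their poles, and rewrite the equation as a linear system over $\Fq[t]$. Thunder's version of Siegel's lemma then gives small independent relations, and a lattice lemma gives a small basis. Recently Chen, Huang and Namoijam \cite{CHN26} found an algorithm for the relation module of an arbitrary $t$-module. They avoid dual $t$-motives, but keep the difference equation and the linear system, which they link by triangularizing a matrix over a twisted polynomial ring.

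Our proof takes place in $\bC^{\otimes n}(L)$ itself, and needs no motive, auxiliary linear system or Siegel lemma. We exhibit an $\Fq$-subspace $V$ of dimension $n\dim_{\Fq}\cL(D)$ which contains the points $P_i$ and is closed under division by $t$. Truncating the members of a suitable basis of $G$ then produces $\sum_i\deg_t(\mathbf{m}_i)$ independent elements of $V$. The only fact quoted in the proof is that $\cL(D)$ is finite-dimensional.

The ingredients have the following antecedents. Identity \eqref{Eq:Recurrence} is the defining relation of the $t$-motive of $\bC^{\otimes n}$ \cite{And86,AT90}, evaluated at a point. The estimate in Lemma~\ref{Lem:Division} is a version, for a single element of $L$, of the estimate for polynomials in \cite[Thm.~3.2]{CH25}. The points obtained from truncated relations are, up to sign, the coefficients of the polynomial solutions studied in \cite{CHN26}. The basis in Lemma~\ref{Lem:Count} is a Gr\"obner basis, or a basis in weak Popov form \cite{MS03}. The count in that lemma adapts Forney's comparison between the degrees of a minimal basis and the dimension of a state space \cite{For70,For75}.

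\subsection{Organization}
Section~2 fixes the notation and records two identities for the functions $z_j$. We prove Theorem~\ref{Thm:Main} in Section~3.1. Section~3.2, which the proof does not use, compares our divisor with that of \cite{CH25}.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\setlength{\leftskip}{0.8cm}
\item[$A$] := $\Fq[\theta]$, with fraction field $k$.
\item[$M_L$] := the set of places of the finite extension $L$ of $k$.
\item[$\ord_w$] := the valuation at $w\in M_L$, with value group $\mathbb{Z}$ and $\ord_w(0)=+\infty$.
\item[$\cL(D)$] := $\{f\in L\mid \ord_w(f)\geq-D_w\text{ for all }w\in M_L\}$, for $D=\sum_wD_w\cdot w$.
\end{itemize}

\subsection{Coordinates on tensor powers of the Carlitz module}
Consider the $L$-vector space of all functions $f:L^n\to L$, and the $L$-linear operator $Tf:=f\circ[t]_n$ on it. Let $X_1,\dots,X_n$ be the coordinate functions and put $X_{n+1}:=X_1^q$. Then \eqref{Eq:Action} says that $(T-\theta)X_r=X_{r+1}$ for $1\leq r\leq n$, and $z_j=T^jX_1$ by definition. Expanding $(\theta+(T-\theta))^jX_1$ and $(T-\theta)^nX_1$ by the binomial theorem, we obtain
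\begin{align}
z_j&=\sum_{r=0}^{j}\binom{j}{r}\theta^{j-r}X_{r+1}\qquad(0\leq j<n),\label{Eq:Coordinates}\\
z_0^q&=\sum_{j=0}^{n}\binom{n}{j}(-\theta)^{n-j}z_j.\label{Eq:Recurrence}
\end{align}
By \eqref{Eq:Coordinates}, the map $(z_0,\dots,z_{n-1}):L^n\to L^n$ is linear and unitriangular, hence bijective.

\section{Linear relations on tensor powers of the Carlitz module}

\subsection{Proof of the main result}
The first lemma contains all the arithmetic that we need.

\begin{lem}\label{Lem:Division}
Let $D$ be a divisor of $L$ with $D_w\geq\delta_w$ for all $w\in M_L$, and put
\[
V:=\{x\in\bC^{\otimes n}(L)\mid z_0(x),\dots,z_{n-1}(x)\in\cL(D)\}.
\]
If $x\in\bC^{\otimes n}(L)$ and $[t]_nx\in V$, then $x\in V$.
\end{lem}

\begin{proof}
The hypothesis says that $z_1(x),\dots,z_n(x)\in\cL(D)$, so we only have to show that $y:=z_0(x)$ lies in $\cL(D)$. At every place $w$, identity \eqref{Eq:Recurrence} gives
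\begin{equation}\label{Eq:Estimate}
\ord_w\bigl(y^q-(-\theta)^ny\bigr)\geq-ne_w-D_w.
\end{equation}
Suppose that $\ord_w(y)<-D_w$. In particular, $\ord_w(y)<0$. If $e_w=0$, the left side of \eqref{Eq:Estimate} equals $q\ord_w(y)<-D_w$, a contradiction. If $e_w>0$, then $\ord_w(\theta^ny)<-ne_w-D_w$, so \eqref{Eq:Estimate} forces $\ord_w(y^q)=\ord_w(\theta^ny)$. This means that $(q-1)\ord_w(y)=-ne_w$. Hence $\ord_w(y)=-\delta_w\geq-D_w$, again a contradiction.
\end{proof}

The second lemma holds in any $\Fq[t]$-module.

\begin{lem}\label{Lem:Count}
Let $M$ be an $\Fq[t]$-module. Let $V\subset M$ be a finite-dimensional $\Fq$-subspace which contains every $x\in M$ with $tx\in V$. For $P_1,\dots,P_\ell\in V$, define
\[
\pi:\Fq[t]^\ell\to M,\qquad(a_1,\dots,a_\ell)\mapsto a_1P_1+\cdots+a_\ell P_\ell.
\]
Then $\Ker\pi$ has an $\Fq[t]$-basis whose degrees have sum at most $\dim_{\Fq}V$.
\end{lem}

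\begin{proof}
Let $\mathbf{u}_1,\dots,\mathbf{u}_\ell$ be the standard basis of $\Fq[t]^\ell$, and order the monomials by
\[
\mathbf{u}_1<\cdots<\mathbf{u}_\ell<t\mathbf{u}_1<\cdots<t\mathbf{u}_\ell<t^2\mathbf{u}_1<\cdots.
\]
Let $I$ be the set of $i$ for which some $t^d\mathbf{u}_i$ is the leading monomial of a non-zero element of $\Ker\pi$. For $i\in I$, choose such an element $\mathbf{m}_i$ with $d=d_i$ as small as possible. Then $\deg_t(\mathbf{m}_i)=d_i$. The leading term of any non-zero element of $\Ker\pi$ can be cancelled by a multiple of some $\mathbf{m}_i$, so the $\mathbf{m}_i$ generate $\Ker\pi$ by induction. Non-zero multiples of different $\mathbf{m}_i$ have different leading monomials, so the $\mathbf{m}_i$ form a basis.

For $\mathbf{a}\in\Fq[t]^\ell$, put $S\mathbf{a}:=(\mathbf{a}-\mathbf{a}(0))/t$. Note that $\pi(\mathbf{a}(0))\in V$, since it is an $\Fq$-linear combination of the $P_i$. If $\pi(\mathbf{a})\in V$, then
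\[
t\,\pi(S\mathbf{a})=\pi(\mathbf{a})-\pi(\mathbf{a}(0))\in V,
\]
and hence $\pi(S\mathbf{a})\in V$. Starting from $\pi(\mathbf{m}_i)=0$, we see that $\pi$ maps all the vectors
\[
S^j\mathbf{m}_i\qquad(i\in I,\ 1\leq j\leq d_i)
\]
into $V$. Their leading monomials $t^{d_i-j}\mathbf{u}_i$ are distinct. Thus a non-trivial $\Fq$-linear combination of these vectors has leading monomial $t^d\mathbf{u}_i$ with $i\in I$ and $d<d_i$, and it lies outside $\Ker\pi$ by the minimality of $d_i$. Their images are therefore $\sum_{i\in I}d_i$ linearly independent elements of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $V$ be the space attached to $D$ in Lemma~\ref{Lem:Division}. It contains $P_1,\dots,P_\ell$ by the definition of $D$. The linear bijection $(z_0,\dots,z_{n-1})$ maps $V$ onto $\cL(D)^n$, so $\dim_{\Fq}V=n\dim_{\Fq}\cL(D)$. By Lemma~\ref{Lem:Division}, we may apply Lemma~\ref{Lem:Count} with $M=\bC^{\otimes n}(L)$, in which case $\Ker\pi=G$.
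\end{proof}

\begin{eg}
Equality can occur in Theorem~\ref{Thm:Main}. Take $q=2$, $n=\ell=1$, $L=k$ and $P_1=1$. Then $\cL(D)=\mathbb{F}_2+\mathbb{F}_2\theta$ has dimension $2$. Since $[t]_1P_1=[t^2]_1P_1=\theta+1$, the module $G$ is generated by $t^2+t$.
\end{eg}

\subsection{Comparison of the divisors}
The statement of \cite[Thm.~1.1]{CH25} does not specify its divisor. The proof uses the divisor $D'$ of \cite[Thm.~3.2]{CH25}, which in our notation is given by
\[
D'_w=\max_{1\leq i\leq\ell}\Bigl\{(n-1)e_w-\ord_w(P_i),\ \Bigl\lfloor\frac{n}{q-1}\Bigr\rfloor e_w\Bigr\}.
\]
Here $\ord_w(P_i)$ is the least valuation of a coordinate of $P_i$. Define a divisor $D''$ by $D''_w:=\max\{D'_w,\delta_w\}$.

\begin{cor}
We have $D\leq D''$, so Theorem~\ref{Thm:Main} holds with $D''$ in place of $D$. In particular, it holds with $D'$ in place of $D$ provided that
\begin{equation}\label{Eq:Condition}
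D'_w\geq\delta_w\quad\text{for all }w\in M_L.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{Eq:Coordinates}, we have $-\ord_w(z_j(P_i))\leq(n-1)e_w-\ord_w(P_i)\leq D'_w$ for $0\leq j<n$.
\end{proof}

Condition \eqref{Eq:Condition} is automatic if $q-1$ divides $n$, or if $L/k$ is unramified at $\infty$. It is also exactly what the proof of \cite[Thm.~3.2]{CH25} requires. That proof assumes $\ord_w(g)<-D'_w$ for a certain polynomial $g$, deduces $(q-1)\ord_w(g)=-ne_w$, and takes this as a contradiction. The two assertions are incompatible precisely when $D'_w\geq\delta_w$. So in general $D'$ should be read as $D''$ there. The next example shows that some such change is necessary.

\begin{eg}
Let $q=3$ and $n=\ell=1$. Put $\xi:=\sqrt{-\theta}$ and $\mathcal{O}:=\mathbb{F}_3[[1/\theta]]$. Let $k_\infty$ be the fraction field of $\mathcal{O}$, and let $|\cdot|$ be the absolute value on its algebraic closure. We use two classical facts on the Carlitz module $\bC=\bC^{\otimes1}$; see \cite[Ch.~3]{Gos96} and \cite{Hay74}.
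\begin{enumerate}
\item For some $\tilde\pi\in\theta\xi\mathcal{O}^\times$, the entire function
\[
\exp_{\bC}(X)=X\prod_{0\neq b\in A}\Bigl(1-\frac{X}{b\tilde\pi}\Bigr)
\]
is $\mathbb{F}_3$-linear with coefficients in $k$. The map $x\mapsto\exp_{\bC}(\tilde\pi x)$ identifies $k/A$, with $t$ acting as $\theta$, with the torsion submodule of $\bC(\overline{k})$.
\item For monic $c\in A$, the points killed by $c(t)$ are integral over $A$. They generate a Galois extension of $k$ with group $(A/c)^\times$, in which the class of $b$ acts on these points as $[b(t)]_1$.
\end{enumerate}
Let $a\in A$ be monic and irreducible of degree $h\geq4$. Put $\lambda_b:=\exp_{\bC}(\tilde\pi b/a)$ for $b\in A$, and take $L:=k(\lambda_1)$ and $P_1:=\lambda_1$. Then $G$ is generated by $a(t)$, and $D'$ is the divisor of poles of $\lambda_1$. We claim that $\dim\cL(D')=2$. The bound $n(\dim\cL(D')+\ell)=3$ then fails.

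The automorphisms of $L/k$ are $\sigma_b:\lambda_c\mapsto\lambda_{bc}$, where $b\neq0$ and $\deg b<h$. For these $b$, fact (1) gives
\begin{equation}\label{Eq:Sizes}
\lambda_b\in\xi k_\infty,\qquad|\lambda_b|=|\xi|\,|\theta|^{\deg b+1-h}.
\end{equation}
Thus $e_w=2$ and $D_w=\delta_w=1$ for $w\mid\infty$, while $D_w=0$ elsewhere. So $\cL(D)$ consists of the elements of $L$ that are integral over $A$ and whose conjugates all have absolute value at most $|\xi|$.

We split $\cL(D)$ into eigenspaces for $\sigma_{-1}$, which is induced by the non-trivial automorphism of $k_\infty(\xi)/k_\infty$ and commutes with every $\sigma_b$. An element of the $(+1)$-eigenspace has all its conjugates in $\mathcal{O}$, so it has no poles and lies in $\mathbb{F}_3$. The $(-1)$-eigenspace $W$ consists of the integral elements with all conjugates in $\xi\mathcal{O}$. For $u\in\mathcal{O}$ we have
\[
[t]_1(\xi u)=\theta\xi(u-u^3)\in\xi\mathcal{O}.
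\]
Hence $W$ is a finite submodule of $\bC(L)$ containing $\lambda_1$. By (1), it is the full $c(t)$-torsion for a monic multiple $c$ of $a$. By (2), we have $\#(A/c)^\times\leq\#(A/a)^\times$, which forces $c=a$ because $q>2$. Therefore
\[
\cL(D)=\mathbb{F}_3\oplus\{\lambda_c\mid c\in A,\ \deg c<h\}.
\]

Now $\mathbb{F}_3\oplus\mathbb{F}_3\lambda_1\subset\cL(D')\subset\cL(D)$. If $1\leq\deg c<h$, take $b:=\theta^{h-1-\deg c}$. Then \eqref{Eq:Sizes} gives $|\sigma_b\lambda_1|<1<|\sigma_b\lambda_c|$, so $\lambda_c\notin\cL(D')$. This proves the claim. By contrast, $\dim\cL(D)=h+1$, so the bound of Theorem~\ref{Thm:Main} exceeds the true degree $h$ by only one.
\end{eg}

\end{document}
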